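\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JL}{\mathbf{JL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A sharp Vakhitov--Kolokolov and energy criterion for real
instabilities of one-dimensional nonlinear Dirac solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solitary waves of Lorentz-invariant nonlinear Dirac equations
on the line. For a general class of nonlinearities, we prove that each of the
inequalities $dQ/d\omega>0$ and $E<0$, where $Q$ is the charge and $E$ the
energy, forces the linearization to have a positive eigenvalue. In the
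generalized massive Thirring and Gross--Neveu models we prove the converse
for every power and every frequency: a nonzero real eigenvalue exists if and
only if one of these inequalities holds. We also show that in the Thirring
model the two signs determine neither the number of real eigenvalues nor
the presence of nonreal unstable ones.
\end{abstract}

\section{Introduction}

The massive Thirring model \cite{Thi58} and the Soler, or massive
Gross--Neveu, model \cite{Sol70,GN74} have solitary waves
$\phi_\omega(x)e^{-i\omega t}$. In one dimension these are explicit for a
nonlinearity of any order $2k+1$, $k>0$ \cite{CKMS10}. For ground states of
the nonlinear Schr\"odinger equation, the sign of $dQ/d\omega$ decides whether
the linearization has a positive eigenvalue \cite{VK73,GSS87}. The proof counts
the negative directions of the second variation of the energy, and for a
Dirac field there are infinitely many of them.

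Berkolaiko, Comech, and Sukhtayev \cite{BCS15} showed, in any dimension, that
the Jordan blocks of the linearization at the origin grow exactly when
$dQ/d\omega=0$ or $E=0$. This locates the collisions of eigenvalues at zero. It
does not tell on which side of a collision the eigenvalues are real, whether
they remain real, or whether real eigenvalues arise in other ways. For
the generalized Thirring model with $k\ne1$, their computations showed a real pair
below the frequency at which the energy vanishes.

Rigorous answers have covered only part of the parameter range. In the
Gross--Neveu model with $\omega$ close to the mass $m$, there is a positive
eigenvalue for $k>2$ \cite{CGG14} and spectral stability for $1<k\le2$
\cite{BC19}. The closest result to ours is due to Aldunate, Ricaud, Stockmeyer,
and Van Den Bosch \cite{ARSV23}. They exclude nonzero real eigenvalues in this
model when $dQ/d\omega\le0$ and the potential in the linearization is small
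enough compared with $\omega$; for $k=1$ they reach $\omega>0.297m$. In the
integrable Thirring model, $k=1$, there are orbital stability theorems
\cite{PS14,CPS16}. A recent numerical scan of the generalized Thirring model by
Jacobs, Khare, and Cooper \cite{JKC26} finds real eigenvalues where
$dQ/d\omega>0$ or $E<0$, and finds oscillatory instabilities as well.

In this paper we work on the line and replace the equalities of \cite{BCS15} by
inequalities. Each of $dQ/d\omega>0$ and $E<0$ implies linear instability
(Theorem~\ref{th-unstable}). In both power models there is no nonzero real
eigenvalue otherwise (Theorem~\ref{th-sharp}), with no restriction on $k$ or
$\omega$. Theorem~\ref{th-limits} shows that two natural strengthenings of this
criterion are false.

The method is as follows. In polar variables the eigenvalue problem depends
linearly on $\lambda^2$. The $2\times2$ minors of its solutions decaying at
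$-\infty$ satisfy a linear system of order five, and two of the minors,
evaluated at $x=0$, are the Evans functions for the two parities. Instability
follows by comparing their signs for small and large $\lambda$, as in
\cite{PW92}; for the use of minors see \cite{AGJ90,DG05}. The main work is the
converse, where we show that the relevant minors never vanish. In the Thirring
model this comes from a Volterra equation with a positive kernel. In the
Gross--Neveu model we reduce the problem to two Schr\"odinger equations coupled
with opposite signs. One of the unknowns there is suggested by the sinh-Gordon
reduction of the massless model \cite{NP78,KT10}, and the positivity of the
minors is the mechanism known for cyclic feedback systems \cite{MS90}.

\section{Main results}

We take $m=1$ and use the chiral representation, in which
$\bar\psi\psi=2\operatorname{Re}\psi_1\psi_2^*$ and
\[
\mathscr L=i\psi_1^*(\p_t+\p_x)\psi_1+i\psi_2^*(\p_t-\p_x)\psi_2
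-\bar\psi\psi+\mathcal F .
\]
Write
\[
\psi_{1,2}=\sqrt{(\varrho\pm J)/2}\;e^{i(\chi\pm\theta)},\qquad
R=\sqrt{\varrho^2-J^2}.
\]
Thus $R$ is the Minkowski length of the current $(\varrho,J)$, and
$\bar\psi\psi=R\cos2\theta$. We assume that $\mathcal F=\mathcal F(R,\theta)$ is
real and even in $\theta$. This expresses invariance under $\mathbf U(1)$,
Lorentz boosts, and the parity $(\psi_1,\psi_2)(x)\mapsto(\psi_2,\psi_1)(-x)$.
The two main examples, with $k>0$, are
\[
\mathcal F=\frac{R^{k+1}}{k+1}\quad\text{(Thirring)},\qquad
\mathcal F=\frac{|\bar\psi\psi|^{k+1}}{k+1}\quad\text{(Gross--Neveu)}.
\]
Put $U=\cos2\theta-\mathcal F/R$ and $W=RU$. Up to a divergence,
$\mathscr L=-\varrho(\chi_t+\theta_x)-J(\chi_x+\theta_t)-W$, so the field
equations are
\begin{equation}\label{field}
\begin{aligned}
\varrho_t+J_x&=0,& J_t+\varrho_x&=W_\theta,\\
\chi_t+\theta_x&=-W_R\,\varrho/R,& \chi_x+\theta_t&=W_R\,J/R.
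\end{aligned}
\end{equation}
A solitary wave has $\chi=-\omega t$, $J=0$, and
\begin{equation}\label{profile}
R'=W_\theta,\qquad \theta'=\omega-W_R.
\end{equation}

\medskip\noindent\textbf{Assumption A.}
For $\omega$ in an open subinterval of $(-1,1)$, the system \eqref{profile} has a
solution with $R$ positive, even, and vanishing at infinity, $\theta$ odd, and
$\theta'(0)>0$. The function $\mathcal F$ is smooth near these orbits, and along them
$(R\p_R)^i\p_\theta^j(\mathcal F/R)=O(R^\epsilon)$ for $i+j\le2$ and some
$\epsilon>0$. The solution is $C^1$ in $\omega$, and
$\p_\omega R=O(e^{-\epsilon|x|})$ locally uniformly in $\omega$.
\medskip

The explicit waves \eqref{explicit} of the two power models satisfy this
assumption. Let $\JL$ be the linearization at the wave, acting in
$L^2(\R,\C^4)$ as in \cite{BCS15}. We call a perturbation \emph{even} if it has
the parity of the wave, and \emph{odd} if it has the opposite parity.

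\begin{theorem}\label{th-unstable}
Let Assumption~A hold. If $dQ/d\omega>0$, then $\JL$ has a pair of nonzero real
eigenvalues $\pm\lambda$ with even eigenfunctions. If $E<0$, then it has such a
pair with odd eigenfunctions.
\end{theorem}

\begin{theorem}\label{th-sharp}
Let $k>0$. In the Thirring model with $-1<\omega<1$, and in the Gross--Neveu model
with $0<\omega<1$, the operator $\JL$ has a nonzero real eigenvalue if and only if
\[
dQ/d\omega>0\qquad\text{or}\qquad E<0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
In either model, for $k>2$, the derivative $dQ/d\omega$ has a unique zero
$\omega_{\rm VK}\ge0$. In the Thirring model, for $k\ne1$, the energy has a unique zero
$\omega_E<0$. Nonzero real eigenvalues exist exactly in the following cases:
\begin{itemize}
\item[(i)] either model, $k>2$, and $\omega_{\rm VK}<\omega<1$;
\item[(ii)] the Thirring model, $k\ne1$, and $-1<\omega<\omega_E$.
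\end{itemize}
\end{corollary}

One would like each condition to account for exactly one positive eigenvalue, and
the wave to be spectrally stable when neither holds. Both statements fail.

\begin{theorem}\label{th-limits}
Consider the Thirring model.
\begin{itemize}
\item[(a)] For every $M$ there are $k$ and $\omega$ such that $dQ/d\omega<0$ and
$\JL$ has at least $M$ positive eigenvalues with even eigenfunctions.
\item[(b)] For all small $k$ and $\omega=-k/2$, one has $dQ/d\omega<0$ and $E>0$,
while $\JL$ has a nonreal eigenvalue with positive real part.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{th-unstable} in this section and the other statements in
Section~\ref{sect-app}.

\subsection*{Linearization at a solitary wave}

The quantity $W-\omega R$ is conserved by \eqref{profile}, so $U=\omega$ along the
wave. We use the following functions of $x$:
\begin{gather*}
n=\theta'=-RU_R,\qquad \rho=R'/R=U_\theta,\qquad \nu=\omega+n,\qquad h=\nu R,\\
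\alpha=R^2U_{RR},\qquad \beta=RU_{R\theta},\qquad \gamma=-U_{\theta\theta}.
\end{gather*}
The energy density is $\varrho\theta_x+J\chi_x+W=h$, so that
\[
Q=\int_\R R\,dx,\qquad E=\int_\R h\,dx .
\]
Let $\kappa=\sqrt{1-\omega^2}$. As $x\to-\infty$, we have $n,\alpha,\beta\to0$,
$\rho\to2\kappa$, and $\gamma\to4\omega$ exponentially fast, and
$Re^{-2\kappa x}$ has a positive limit. Differentiation gives
\begin{equation}\label{background}
(n/R)'=-(\alpha\rho+\beta n)/R,\qquad \rho'=\beta\rho-\gamma n .
\end{equation}

Perturb $(\varrho,J,\chi,\theta)$ by $e^{\lambda t}(r,j,s,\eta)$, where
$\operatorname{Re}\lambda\ne0$. This amounts to multiplying $\psi_{1,2}$, to first order, by
$1+e^{\lambda t}\big((r\pm j)/(2R)+i(s\pm\eta)\big)$; for nonreal $\lambda$ one
complexifies as usual. By \eqref{field},
\begin{equation}\label{lin0}
\begin{aligned}
\lambda r+j'&=0,& \lambda j+r'&=W_{R\theta}r+W_{\theta\theta}\eta,\\
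\lambda s+\eta'&=-W_{RR}r-W_{R\theta}\eta,& s'+\lambda\eta&=W_Rj/R .
\end{aligned}
\end{equation}
Set $\mu=\lambda^2$ and
\begin{equation}\label{subst}
\xi=-\frac{j}{\lambda R},\quad \zeta=\eta-n\xi,\quad \Pi=r-R'\xi,\quad
\Sigma=nr-R'\eta-\lambda Rs .
\end{equation}
We use the derivative of \eqref{profile}, together with $W_R=\omega-n$,
$W_{R\theta}=\rho+\beta$, and $RW_{RR}=\alpha-2n$. Then \eqref{lin0} becomes
\begin{equation}\label{lin}
\begin{aligned}
\xi'&=\Pi/R,& \zeta'&=(\Sigma-\alpha\Pi)/R-\beta\zeta,\\
\Sigma'&=\mu R(\nu\xi+\zeta),& \Pi'&=R(\mu\xi-\gamma\zeta)+\beta\Pi .
\end{aligned}
\end{equation}
The vector $(R^{1/2}\xi,R^{1/2}\zeta,R^{-1/2}\Sigma,R^{-1/2}\Pi)$ is obtained from the
perturbation of $\psi$ by a bounded matrix with bounded inverse, and both matrices converge as
$x\to-\infty$. The limiting exponents are therefore those of the free equation,
$\pm\sqrt{1-(\omega\pm i\lambda)^2}$. Hence the solutions for which this vector is
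square integrable at $-\infty$ form a plane, and they decay exponentially. We call
it the \emph{decaying plane}.

An even perturbation has $\xi,\zeta$ odd and $\Sigma,\Pi$ even; for an odd
perturbation the parities are reversed. Every eigenfunction splits into its even and odd parts. By reflection, $\lambda$
has an even eigenfunction if and only if the decaying plane contains a nonzero
solution with $\xi(0)=\zeta(0)=0$. For odd eigenfunctions the condition is
$\Sigma(0)=\Pi(0)=0$. From now on we consider $x\le0$ and real $\mu$, unless stated
otherwise.

\subsubsection*{The minors of the decaying plane}

Given a basis of the decaying plane, write $[u,v]=u_1v_2-u_2v_1$, where the indices
refer to the two basis solutions. By \eqref{lin}, $[\xi,\Sigma]+[\zeta,\Pi]$ is
constant. It tends to zero at $-\infty$, so it vanishes. The five minors
\[
P=[\xi,\zeta],\quad X=[\Pi,\xi],\quad Z=[\xi,\Sigma]=[\Pi,\zeta],\quad
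Y=[\Sigma,\zeta],\quad T=[\Pi,\Sigma]
\]
thus satisfy
\begin{equation}\label{minors}
\begin{aligned}
P'&=-\beta P+\alpha X/R+2Z/R,& X'&=\gamma RP+\beta X,\\
Y'&=-\beta Y+\alpha T/R+\mu hP,& T'&=\gamma RY+\beta T+\mu(2RZ+hX),\\
Z'&=T/R+\mu RP .
\end{aligned}
\end{equation}
For $\mu\ge0$, let $\ell=\ell(\mu)$ be the positive root of
\begin{equation}\label{ell}
\ell^2(\ell^2-4\kappa^2)=4\mu(\ell^2+4\omega^2).
\end{equation}
Then $\ell(0)=2\kappa$, while $\ell>2\kappa$ and $\ell^2>4\mu$ for $\mu>0$.

\begin{lemma}\label{lem-evans}
For each $\mu\ge0$, the system \eqref{minors} has a unique solution such that, as
$x\to-\infty$,
\begin{equation}\label{asympt}
e^{-\ell x}\Big(RP,X,Z,Y,\frac TR\Big)\to
\Big(1,\ \frac{4\omega}{\ell},\ \frac\ell2-\kappa,\ \frac{\mu\omega}{\ell},\
\frac{\ell^2}2-\kappa\ell-\mu\Big).
\end{equation}
The left-hand side is continuous in $\mu$, and bounded on $x\le0$ locally uniformly
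in $\mu$. For $\mu>0$, this solution consists of the minors of a basis of the
decaying plane. In particular, $\pm\sqrt\mu$ are eigenvalues with even
eigenfunctions exactly when $P(0)=0$, and with odd eigenfunctions exactly when
$T(0)=0$. For large $\mu$, both $P(0)$ and $T(0)$ are positive.
\end{lemma}

\begin{proof}
The vector $(RP,X,Z,Y,T/R)$ solves a system whose matrix converges exponentially at
$-\infty$. The limit has characteristic polynomial
$z\big(z^2(z^2-4\kappa^2)-4\mu(z^2+4\omega^2)\big)$. Its roots are $\ell$, $-\ell$, and three
points of the imaginary axis, and the right-hand side of \eqref{asympt} is the
eigenvector for $\ell$. Since $\ell$ is simple and has the largest real part, the
Volterra equation from $-\infty$ gives existence, uniqueness, continuity, and the
bound. Every exponentially decaying solution is a multiple of this one, which
identifies it with the minors.

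For large $\lambda=\sqrt\mu$, put
$\mathbf p=(RP,\lambda^{1/2}X,\lambda^{-1}Z,\lambda^{-3/2}Y,\lambda^{-2}T/R)$. Uniformly in $x$,
\[
\mathbf p'=\lambda\big(\mathbf B+O(\lambda^{-1/2})\big)\mathbf p,\qquad
\mathbf B\mathbf p=(2p_3,\,0,\,p_1+p_5,\,0,\,2p_3).
\]
The matrix $\mathbf B$ is diagonalizable with eigenvalues $2,0,0,0,-2$. A fixed narrow
cone, round in its eigenbasis and centered on the leading eigenvector $(1,0,1,0,1)$, is therefore forward invariant for
large $\lambda$. As $\ell/\lambda\to2$, \eqref{asympt} puts $\mathbf p$ in this cone
near $-\infty$. Hence $p_1(0)>0$ and $p_5(0)>0$.
\end{proof}

Below, $P,X,Z,Y,T$ always denote this solution. The pairs $(P,X)$ and $(Y,T)$ satisfy
inhomogeneous versions of the same traceless system,
\begin{equation}\label{hom}
P'=-\beta P+\alpha X/R,\qquad X'=\gamma RP+\beta X .
\end{equation}
By \eqref{background}, $(n/R,-\rho)$ solves \eqref{hom}. Taking Wronskians with it,
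we find that $\cX=\rho P+nX/R$ and $\cY=\rho Y+nT/R$ satisfy
\begin{equation}\label{wronsk}
\cX'=2\rho Z/R,\qquad \cY'=\mu(h\cX+2nZ).
\end{equation}

\subsubsection*{The Vakhitov--Kolokolov condition}

Let $\Phi(x)=\int_{-\infty}^xR$ and
\[
P_0=\p_\omega\theta-\frac nR\,\p_\omega\Phi,\qquad
X_0=\rho\,\p_\omega\Phi-\p_\omega R .
\]
Differentiating \eqref{profile} in $\omega$ shows that $(P_0,X_0)$ solves \eqref{hom}.
Differentiating $U=\omega$ and using $\Phi(0)=Q/2$, we get
\begin{equation}\label{P0}
\rho P_0+\frac nRX_0=1,\qquad P_0(0)=-\frac{n(0)}{2R(0)}\,\frac{dQ}{d\omega}.
\end{equation}
Moreover $X_0(-\infty)=0$. This property determines a solution of \eqref{hom} up to a
factor, because $\rho(-\infty)\ne0$. At $\mu=0$ the solution in
Lemma~\ref{lem-evans} has $Z=Y=T=0$, by uniqueness. Hence $(P,X)=C_0(P_0,X_0)$, where
$C_0=\cX=2\kappa P(-\infty)>0$.

If $dQ/d\omega>0$, then $P(0)<0$ at $\mu=0$, whereas $P(0)>0$ for large $\mu$. So
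$P(0)$ vanishes at some $\mu>0$, which is the first part of
Theorem~\ref{th-unstable}.

\subsubsection*{The energy condition}

Since $\rho(0)=0$ and $\cY(-\infty)=0$, integration of \eqref{wronsk} gives
\begin{equation}\label{T0}
\frac{n(0)}{R(0)}\,T(0)=\mu\int_{-\infty}^0(h\cX+2nZ)\,dx .
\end{equation}
By Lemma~\ref{lem-evans}, the integrand is $O(e^{2\kappa x})$ uniformly for
$\mu\le1$, and it tends to $C_0h$ as $\mu\to0$. The integral thus tends to $C_0E/2$.
If $E<0$, then $T(0)$ is negative for small $\mu>0$ and positive for large $\mu$.
This completes the proof of Theorem~\ref{th-unstable}.

\section{Applications}\label{sect-app}

Write $c=\cos2\theta$ and $N=c-\omega>0$. In both power models
\begin{equation}\label{explicit}
n=kN,\qquad \alpha=(1-k)n,\qquad
\tan\theta=\sqrt{\frac{1-\omega}{1+\omega}}\,\tanh(k\kappa x).
\end{equation}
The amplitude is given by $R^k=(k+1)N$ in the Thirring model and by
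$R^k=(k+1)N/c^{k+1}$ in the Gross--Neveu model. The functions $c,N,n,\nu$ increase on
$x<0$. Put $f=R/n$, so that $R\,dx=f\,d\theta$.

Let $G(x,y)=(G_{ij})$ be the propagator of \eqref{hom} from $y$ to $x$. Every solution
of \eqref{hom} has $RP$ and $X$ bounded at $-\infty$, and $\det G=1$. For $\mu>0$ we
have $\ell>2\kappa$, so variation of constants in \eqref{minors} produces no term from
$-\infty$:
\begin{equation}\label{voc}
\begin{pmatrix}P\\X\end{pmatrix}(x)=\int_{-\infty}^x
\begin{pmatrix}G_{11}\\G_{21}\end{pmatrix}(x,y)\,\frac{2Z(y)}{R(y)}\,dy .
\end{equation}
By \eqref{background}, $f'=((1-k)\rho+\beta)f$. Thus solutions of \eqref{hom}, for which
$\cX$ is constant, satisfy
\begin{equation}\label{hom2}
(fP)'=(1-k)f\cX,\qquad (X/\rho)'=\gamma R\cX/\rho^2 ,
\end{equation}
the second identity holding where $\rho\neq0$. The first one gives
\begin{equation}\label{G11}
f(x)G_{11}(x,y)=f(y)+(1-k)\rho(y)\int_y^xf .
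\end{equation}

\begin{lemma}\label{lem-G}
In either model, let $k\ge1$, $\omega\ge0$, and $dQ/d\omega\le0$. Then
$G_{11}(x,y)>0$ for $y\le x\le0$.
\end{lemma}

\begin{proof}
If $\rho(y)\le0$, this is immediate from \eqref{G11}. Suppose that $\rho(y)>0$. Then
$\rho>0$ and $\gamma>0$ on $(-\infty,y]$, by \eqref{coef-T} and \eqref{coef-GN} below.
Apply \eqref{hom2} to $(P_0,X_0)$, for which $\cX=1$. The second identity gives
$X_0(y)>0$. The first shows that $fP_0$ is nonincreasing, so
$(fP_0)(x)\ge-\frac12\,dQ/d\omega\ge0$ by \eqref{P0}. Finally, \eqref{G11} and
$f=\rho fP_0+X_0$ yield
\[
f(x)G_{11}(x,y)=X_0(y)+\rho(y)\,(fP_0)(x)>0.\qedhere
\]
\end{proof}

In view of Theorem~\ref{th-unstable}, Theorem~\ref{th-sharp} will follow once we show
that $P(0)\ne0$ and $T(0)\ne0$ whenever $\mu>0$, $dQ/d\omega\le0$, and $E\ge0$.

\subsection*{Generalized massive Thirring model}

Here
\begin{equation}\label{coef-T}
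\beta=0,\qquad \gamma=4c,\qquad \rho=-2\sin2\theta>0\ \ \text{for }x<0,
\end{equation}
and $f$ is a constant multiple of $N^{1/k-1}$. For $y<x<0$ define
\[
H(x,y)=\int_y^xh,\qquad I(x,y)=\int_y^x\frac{4cR}{\rho^2},\qquad
\Gamma(x,y)=\frac{f(x)}{\rho(x)}-I(x,y).
\]
From the second identity in \eqref{hom2} and from $G_{22}(x,y)=G_{11}(y,x)$, we obtain
\[
G_{11}=\frac{\rho(y)\Gamma}{f(x)},\qquad G_{21}=\rho(x)\rho(y)I,\qquad
G_{22}=\frac{\rho(x)}{\rho(y)}+\frac{\rho(x)I}{f(y)} .
\]
Comparison with \eqref{G11} shows that
\begin{equation}\label{Gamma}
\Gamma=\frac{f(y)}{\rho(y)}+(1-k)\int_y^xf .
\end{equation}

Variation of constants for $(Y,T)$ gives
\[
T(x)=\mu\int_{-\infty}^x\Big(h(y)\big(G_{21}(x,y)P(y)+G_{22}(x,y)X(y)\big)
+2G_{22}(x,y)R(y)Z(y)\Big)dy .
\]
Insert \eqref{voc}, use $G(x,y)G(y,y')=G(x,y')$, and change the order of integration.
The equation for $Z$ in \eqref{minors} then closes:
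\begin{equation}\label{volterra}
R(x)Z'(x)=2\mu\int_{-\infty}^xK(x,y)\frac{Z(y)}{R(y)}\,dy,
\end{equation}
where $K=R(x)^2G_{11}+R(y)^2G_{22}+HG_{21}$. We need two forms of this kernel:
\begin{align}
\frac{K}{\rho(x)\rho(y)}
&=\frac{nR}{\rho}(x)\,\Gamma+\frac{R^2}{\rho^2}(y)
+I\Big(\frac{nR}{\rho}(y)+H\Big)\label{Ka}\\
&=\frac{R^2}{\rho^2}(x)+\frac{R^2}{\rho^2}(y)
+I\int_y^xR\Big(\omega-\frac{4k^2N(1-c\omega)}{\rho^2}\Big).\label{Kb}
\end{align}
The last integrand is $h-(nR/\rho)'$, computed from $n'=k\rho n$, $\rho'=-4cn$, and
$\rho^2=4(1-c^2)$.

\begin{lemma}\label{lem-K}
If $dQ/d\omega\le0$ and $E\ge0$, then $\Gamma>0$ and $K>0$ for $y<x<0$.
\end{lemma}

\begin{proof}
Let first $\omega\ge0$. Then $\Gamma>0$, by \eqref{Gamma} if $k\le1$ and by
Lemma~\ref{lem-G} if $k\ge1$. Also $I>0$ and $H>0$, so \eqref{Ka} is positive.

Now let $\omega=-w<0$. Write $I=I_+-I_-$, where $I_\pm$ is defined with
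$c_\pm=\max(\pm c,0)$ in place of $c$. If $y'<x$ and $c(y')>0$, then
\[
\frac{f(y')}{f(x)}\le\frac{N(x)}{N(y')}\le\frac{c(x)}{c(y')} .
\]
So, when $c(x)>0$,
\begin{equation}\label{Iplus}
I_+\le c(x)f(x)\int_{-\pi/4}^{\theta(x)}\frac{d\theta}{\sin^22\theta}
=c(x)^2\,\frac{f(x)}{\rho(x)} ,
\end{equation}
and $I_+=0$ otherwise. In both cases
\begin{equation}\label{Iminus}
\Gamma>I_-\ge\int_y^xc_-R\ge0 .
\end{equation}
We have not yet used the hypotheses of the lemma in this case.

If $I\le0$, then $K>0$ by \eqref{Kb}, whose integrand is negative. If $I>0$, then
$c(x)>0$ and $n(x)/c(x)\ge k(1+w)$. By \eqref{Ka} and \eqref{Iplus}, it is enough to
prove
\begin{equation}\label{goal}
-H\le k^2(1+w)^2\,\Gamma .
\end{equation}
Note that $-H=\int_y^x(w-kN)R$ and $c=N-w$. For $k<1$, \eqref{Gamma} gives
$(1-k)\int_y^xR/n\le\Gamma$.

\emph{Case $k\ge1$.} We have $w-kN\le c_-$, so $-H\le\Gamma$ by \eqref{Iminus}.

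\emph{Case $1/2\le k<1$.} We have
\[
w-kN=-(2k-1)c+(1-k)(2w-N)\le(2k-1)c_-+(1-k)kw^2/n .
\]
Hence $-H\le(2k-1+kw^2)\Gamma$. This implies \eqref{goal}, since $2k-1\le k^2$ and
$kw^2\le2k^2w$.

\emph{Case $k<1/2$.} We have $w-n\le w^2/(4n)$, so $-H\le w^2\Gamma$. Since $E\ge0$, the
maximum $\nu(0)=k(1+w)-w$ of $\nu$ is nonnegative, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp} for the Thirring model]
Let $\mu>0$, $dQ/d\omega\le0$, and $E\ge0$. By \eqref{asympt}, $Z>0$ near $-\infty$.
By \eqref{volterra} and Lemma~\ref{lem-K}, $Z$ increases for as long as it is
positive. Thus $Z>0$ on $x\le0$.

Letting $x\to0$ in Lemma~\ref{lem-K} gives $G_{11}(0,y)\ge0$. As $G_{11}(0,0)=1$,
\eqref{voc} shows that $P(0)>0$.

Since $\nu$ increases on $x<0$ and $H(0,-\infty)=E/2\ge0$, we have $H(0,y)\ge0$ for all
$y<0$. By \eqref{wronsk} and $\cX(-\infty)=0$,
\[
\int_{-\infty}^0h\cX\,dx=\int_{-\infty}^0H(0,y)\,\frac{2\rho Z}{R}(y)\,dy\ge0 .
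\]
Hence $T(0)>0$ by \eqref{T0}.
\end{proof}

\subsection*{Gross--Neveu model}

Now $0<\omega<1$. Put $\tau=-2\tan2\theta$, which is positive for $x<0$, vanishes at
$x=0$, and tends to $\tau_\infty=2\kappa/\omega$ at $-\infty$. Then
\begin{equation}\label{coef-GN}
\begin{gathered}
\rho=(\omega-n)\tau,\qquad \beta=-(k+1)n\tau,\qquad
\gamma=4(\omega-n)+(k+1)n\tau^2,\\
\tau'=-n(4+\tau^2),\qquad n'=n\tau(k\omega+n).
\end{gathered}
\end{equation}
Fix $\mu>0$ and introduce
\[
A=\Sigma/\mu,\qquad \sigma=\omega\tau\xi+\tau\zeta+\Pi/R ;
\]
the function $\sigma$ is the variation of $\log\bar\psi\psi$. By \eqref{lin} and
\eqref{coef-GN},
\[
\sigma'=(\mu+\omega\tau')\xi-(4\omega+n\tau^2)\zeta+\tau(\Sigma-n\Pi)/R ,
\]
and therefore
\begin{equation}\label{inverse}
A'=h\xi+R\zeta,\qquad
(\mu+4\omega^2)\xi=\sigma'+n\tau\sigma+(4\omega A'-\mu\tau A)/R .
\end{equation}
So $(A,A',\sigma,\sigma')$ determines the solution of \eqref{lin}. Differentiate both
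identities in \eqref{inverse}. In the second one, use
$\xi'=\sigma-\tau A'/R+n\tau\xi$ and $\rho+n\tau=\omega\tau$; the terms with $A'$ cancel.
The result is
\begin{equation}\label{schr}
A''=\mu A+a\sigma,\qquad \sigma''=(\mu+V)\sigma-\mu bA,
\end{equation}
where
\[
a=R(\omega+kn)>0,\qquad b=\nu(4+\tau^2)/R>0,\qquad V=n(n-k\omega)(4+\tau^2).
\]
From \eqref{coef-GN} we also have $\tau''=V\tau$ and $h'=\omega\tau a$.

\begin{lemma}\label{lem-coop}
For all $k>0$, $\mu>0$, and $x\le0$, the minors $[\sigma,A]$, $[\sigma,A']$, and $[A',A]$
are positive, and $\omega\tau[A',A]<h[\sigma,A]$.
\end{lemma}

\begin{proof}
On $x<0$, set $B=A'$, $C=\sigma/\tau$, and $D=\tau\sigma'-\tau'\sigma$. Then
\eqref{schr} reads
\[
A'=B,\quad B'=\mu A+a\tau C,\quad C'=D/\tau^2,\quad D'=\mu\tau^2C-\mu b\tau A .
\]
The six minors satisfy a system with nonnegative coefficients:
\begin{gather*}
[B,A]'=a\tau[C,A],\qquad [D,C]'=\mu b\tau[C,A],\qquad
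[C,A]'=[C,B]+\tau^{-2}[D,A],\\
[C,B]'=\mu[C,A]+\tau^{-2}[D,B],\qquad [D,A]'=\mu\tau^2[C,A]+[D,B],\\
[D,B]'=\mu[D,A]+\mu\tau^2[C,B]+a\tau[D,C]+\mu b\tau[B,A].
\end{gather*}
By \eqref{asympt} and \eqref{inverse}, the vector
\[
e^{-\ell x}\big([C,A],\ [B,A]/R,\ R[D,C],\ [C,B],\ [D,A],\ [D,B]\big)
\]
has a nonzero limit at $-\infty$. This limit is an eigenvector, for the eigenvalue $\ell$,
of the limiting system. The first five equations show that it is a multiple of
\[
\Big(1,\ \frac{2\kappa}{\ell+2\kappa},\ \frac{4\mu\tau_\infty}{\omega(\ell-2\kappa)},\
\frac\ell2,\ \frac{\ell\tau_\infty^2}2,\ \tau_\infty^2\Big(\frac{\ell^2}2-\mu\Big)\Big),
\]
all of whose entries are positive. By \eqref{inverse},
\[
(\mu+4\omega^2)Z/\mu=[D,A]/\tau-4n[C,A]+4\omega[B,A]/R .
\]
Since $n\to0$ and $Z>0$ near $-\infty$, the multiple is positive. Thus the six minors
are positive near $-\infty$, and hence positive and increasing on $x<0$. In particular,
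\[
\omega[B,A](x)=\int_{-\infty}^xh'\,[C,A]<h(x)\,[C,A](x).
\]
This proves the lemma for $x<0$. At $x=0$ we have $D=4n(0)\sigma$ and $\tau=0$, so the
assertions follow from the monotonicity of $[D,A]$, $[D,B]$, and $[B,A]$.
\end{proof}

\begin{lemma}\label{lem-sign}
Let $x\le0$. If $P(x)\ge0$, then $Z(x)>0$. If $P(x)=0$, then also $X(x)>0$.
\end{lemma}

\begin{proof}
Let $d=[\sigma,A]>0$. The values of $A$ and $\sigma$ at $x$ are coordinates on the
decaying plane, so on that plane
\[
A'=r_1A+r_2\sigma,\qquad \xi=e_1A+e_2\sigma .
\]
By Lemma~\ref{lem-coop}, $r_1>0$, $r_2>0$, and $\omega\tau r_2<h$. From the definitions,
\[
Z=\mu e_2d,\qquad RP=[\xi,A']=(r_1e_2-r_2e_1)d,\qquad X=Re_1d+\tau RP .
\]
The other expression for $Z$ is
$[\Pi,\zeta]=[\sigma,A'-h\xi]-\omega\tau RP$. Equating the two gives
\[
(\mu+\omega\tau r_1)e_2+(h-\omega\tau r_2)e_1=r_1>0 .
\]
If $P\ge0$ and $e_2\le0$, then $e_1\le0$, which contradicts this identity. So $P\ge0$
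implies $e_2>0$. If $P=0$, then $e_1=r_1e_2/r_2>0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp} for the Gross--Neveu model]
An odd eigenfunction would have $A(0)=\sigma(0)=0$, which is impossible since
$[\sigma,A](0)>0$. So $T(0)\ne0$, for all $k$ and $\omega$.

Let $dQ/d\omega\le0$. Near $-\infty$ we have $P>0$. Suppose that $P$ has a first zero
$x_0\le0$. By Lemma~\ref{lem-sign}, $Z>0$ on $(-\infty,x_0]$ and $X(x_0)>0$. If $k\le1$,
then $\alpha\ge0$, and $P'(x_0)=(\alpha X+2Z)/R>0$, which cannot happen at a first zero.
If $k\ge1$, then \eqref{voc} and Lemma~\ref{lem-G} give $P(x_0)>0$, again a
contradiction. Hence $P(0)>0$.
\end{proof}

\subsection*{The critical frequencies}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $Q=\int f\,d\theta$, we have, with a constant $C_k>0$,
\[
Q=C_k\int_\omega^1(c-\omega)^{1/k-1}(1-c)^{-1/2}g(c)\,dc .
\]
Here $g=(1+c)^{-1/2}$ in the Thirring model and $g=c^{-1-1/k}(1+c)^{-1/2}$ in the
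Gross--Neveu model. In both cases $g$ is a power series in $1-c$ with positive
coefficients. Integrating term by term, we find
$Q=\sum_{j\ge0}b_j(1-\omega)^{j+1/k-1/2}$ with $b_j>0$, so
\[
-(1-\omega)^{3/2-1/k}\,\frac{dQ}{d\omega}
=\sum_{j\ge0}\Big(j+\frac1k-\frac12\Big)b_j(1-\omega)^j .
\]
For $k\le2$, this gives $dQ/d\omega<0$. For $k>2$, the right-hand side is strictly
decreasing in $\omega$ and is negative near $\omega=1$.

In the Gross--Neveu model $Q\to\infty$ as $\omega\to0$, so for $k>2$ there is exactly one
zero of $dQ/d\omega$. In the Thirring model with $\omega<0$, \eqref{P0} and \eqref{hom2} give
$(fP_0)(x)=\Gamma(x,-\infty)$. Letting $x\to0$ in \eqref{Iminus}, we get
\[
-\frac12\,\frac{dQ}{d\omega}\ge\int_{-\infty}^0c_-R\,dx>0 .
\]
So for $k>2$ there is again exactly one zero, and $\omega_{\rm VK}\ge0$.

For $\omega\ge0$ we have $h>0$, hence $E>0$. In the Thirring model, $E$ is strictly
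increasing on $(-1,0)$, because $dE/d\omega=\omega\,dQ/d\omega$. Moreover,
\begin{equation}\label{EQ}
\frac EQ=\omega+k\,\frac{\int N^{1/k}\,d\theta}{\int N^{1/k-1}\,d\theta},
\end{equation}
where the integrals are over the range of $\theta$. As $\omega\to-1$, the quotient of the
integrals tends to $2-k$ if $k<2$, by Wallis' recursion, and to $0$ if $k\ge2$. Thus $E$ is
negative near $\omega=-1$ unless $k=1$; for $k<2$ the limit of $E/Q$ is $-(k-1)^2$. For $k=1$,
$E=2\kappa>0$. The corollary now follows from Theorem~\ref{th-sharp}.
\end{proof}

\subsection*{The Thirring model with a small exponent}

\begin{proof}[Proof of Theorem~\ref{th-limits}]
Fix $\Omega>0$, take $\omega=-k\Omega$, and let $k\to0$. By the preceding proof,
$dQ/d\omega<0$. By \eqref{EQ} and Laplace's method, $E/(kQ)\to1-\Omega$.

We work on the whole line and put
\[
\hat x=\sqrt k\,x,\qquad \mu=kz,\qquad \xi=R^{-1/2}u,\qquad \zeta=kR^{-1/2}v,
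\]
with $z\in\C\setminus(-\infty,0]$. Let $w_k=k^{-1/2}\sin2\theta$,
$\mathsf D_k=\p_{\hat x}+w_k$, and $\mathsf H_k=\mathsf D_k^*\mathsf D_k$. Eliminating $\Pi$
and $\Sigma$ from \eqref{lin} gives
\[
(z+\mathsf H_k)u=4cv,\qquad
(z+\mathsf H_k)v+\big((1-k)\mathsf D_k^*N\mathsf D_k+z(N-\Omega)\big)u=0 .
\]
Write $\mathsf S_k=(z+\mathsf H_k)^{-1}$ and
\[
\mathsf K_k(z)=4c\,\mathsf S_k\big((1-k)\mathsf D_k^*N\mathsf D_k+z(N-\Omega)\big)\mathsf S_k .
\]
If $0\ne g\in L^2$ and $g+\mathsf K_k(z)g=0$, then $u=\mathsf S_kg$ and the corresponding $v$
belong to $H^1$ and give an eigenfunction of $\JL$ with $\lambda^2=kz$.

By \eqref{explicit}, $c\to1$, $N\to1$, and $w_k\to2\hat x$ locally uniformly in $\hat x$. The
functions $c$, $N$, and $\p_{\hat x}w_k=2cN$ are uniformly bounded, and
$\liminf_{k\to0}\inf_{|\hat x|\ge L}w_k^2\ge4L^2$ for each $L$. Let $\mathsf D=\p_{\hat x}+2\hat x$,
$\mathsf H=\mathsf D^*\mathsf D$, and $\mathsf S=(z+\mathsf H)^{-1}$.

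Suppose that $g_k\to g$ weakly in $L^2$, and put $u_k=\mathsf S_kg_k$. The quantities
\[
\|\mathsf D_ku_k\|^2=\int\big(|\p_{\hat x}u_k|^2+(w_k^2-2cN)|u_k|^2\big)\,d\hat x
=\langle u_k,g_k\rangle-z\|u_k\|^2
\]
are bounded. So $u_k$ is bounded in $H^1$ and has uniformly small tails, which gives
$u_k\to\mathsf Sg$ in $L^2$. The same identity then gives convergence of the norms of $\mathsf D_ku_k$, and hence
$\mathsf D_ku_k\to\mathsf D\mathsf Sg$ in $L^2$. It follows that $\mathsf S_k$ and
$\mathsf D_k\mathsf S_k$ converge in norm to the compact operators $\mathsf S$ and
$\mathsf D\mathsf S$, locally uniformly in $z$. Therefore, in the same sense,
\[
\mathsf K_k(z)\to\mathsf K(z)=4\big(\mathsf H+z(1-\Omega)\big)(z+\mathsf H)^{-2}.
\]

The harmonic oscillator $\mathsf H$ has simple eigenvalues $4p$, $p=0,1,\dots$, with
eigenfunctions of parity $(-1)^p$. The corresponding eigenvalues of $1+\mathsf K(z)$ are
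$F_p(z)/(z+4p)^2$, where
\[
F_p(z)=z^2+4(2p+1-\Omega)z+16p(p+1).
\]
Let $z_0\notin(-\infty,0]$ be a simple root of $F_p$ and a root of no other $F_{p'}$. For $z$
near $z_0$ and small $k$, the operator $1+\mathsf K_k(z)$ has exactly one eigenvalue near zero.
It is simple and analytic in $z$, and it converges to $F_p(z)/(z+4p)^2$. By Hurwitz's theorem it
has a unique zero $z_k$ near $z_0$, and $z_k\to z_0$. If $z_0$ is real, so is $z_k$, by
uniqueness and complex conjugation. Since $\mathsf K_k$ commutes with reflection, $\xi$ has
parity $(-1)^p$.

The discriminant of $F_p$ is $16\big((\Omega-1)^2-4p\Omega\big)$. For $\Omega>1$ and
$1\le p<(\Omega-1)^2/(4\Omega)$, the roots are simple and positive. Different $p$ give different
roots, since $F_p(z)$ increases with $p$ for $z>0$. Odd $p$ give even eigenfunctions, so a
large $\Omega$ yields (a).

For $\Omega=1/2$, we have $E>0$ for small $k$, and $F_1$ has the roots $-5\pm i\sqrt7$. They are
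roots of no other $F_p$, because a nonreal root of $F_p$ has $|z|^2=16p(p+1)$. This yields (b).
\end{proof}

\section{Discussion and conclusions}

In one dimension, the two vanishing conditions of \cite{BCS15} are the exact boundaries of the
region of real instability in both power models. Corollary~\ref{cor} proves, for every
$k\ne1$, the instability below $\omega_E$ that was found there numerically. It also removes the
smallness condition of \cite{ARSV23} for power nonlinearities. For example, the Gross--Neveu
waves with $0<k\le2$ have no nonzero real eigenvalue at any frequency.

Theorem~\ref{th-limits} shows the limits of a criterion based on $dQ/d\omega$ and $E$. Once the
energy is negative there can be arbitrarily many real eigenvalues, including even ones with no
change of sign of $dQ/d\omega$. Part (b) proves the existence of oscillatory instabilities of
the kind computed in \cite{JKC26} for small $k$ and negative $\omega$.

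Several questions are not settled here. We do not prove that the positive eigenvalue is unique
for $\omega>\omega_{\rm VK}$. We do not exclude nonreal unstable eigenvalues in the cubic
Gross--Neveu model, where the computations of \cite{BC12,Lak18} indicate that there are none;
the system \eqref{schr} remains valid for complex $\mu$ and may be useful for this problem.
Finally, our proofs rely on ordinary differential equations on the line and do not cover the
higher-dimensional waves considered in \cite{BCS15}.

\end{document}
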